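# Sharp growth conditions for a thermomechanical model of hydrogen storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček and Tomassetti proved that their three-dimensional model of metal hydrides has energy-conserving weak solutions if the thermal coupling terms grow at most like the square root of the enthalpy. We replace this hypothesis by two integral conditions and prove that both are sharp for integrable initial enthalpy. The phase coupling may be almost linear, beyond the exponent 5/6 known for related systems. For smooth data of any size we also allow linear growth with a small coefficient. In particular, Frémond's constrained phase-transition model has global strong solutions in three dimensions when the latent heat is small.

## 1. Setting and results

### 1.1 The system

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and normal $\nu$. Put $I=(0,T)$, $Q_t=\Omega\times(0,t)$, $\Sigma_t=\Gamma\times(0,t)$, $Q=Q_T$ and $V=H^1(\Omega)$. We write $e(u)$ for the symmetric gradient and $\Delta$ for the Neumann Laplacian.

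The system of [RT] for the displacement $u$, phase field $\chi$, concentration $c$ and enthalpy $w$ is

$$
\begin{aligned}
&\varrho\ddot u-\operatorname{div}S=f, && S=\mathbb C(e(u)-E\chi)+\mathbb De(\dot u)+\sigma(\chi,w), &&\text{(1a)}\\
&\alpha\dot\chi-\lambda\Delta\chi+\eta+\xi+F_0+s(\chi,w)=0, && \eta\in\partial\zeta(\dot\chi),\quad \xi\in N_K(\chi), &&\text{(1b)}\\
&\dot c-\operatorname{div}(\mathsf M\nabla\mu)=0, && \mu=\varphi_c(\chi,c), &&\text{(1c)}\\
&\dot w-\operatorname{div}J=r+q, && J=\mathsf K\nabla w+\mathsf L\nabla\chi. &&\text{(1d)}
\end{aligned}
$$

Here $N_K$ is the normal cone, $F_0=\varphi_\chi(\chi,c)+E^\top\mathbb C(E\chi-e(u))$, and
$$r=d+\sigma:e(\dot u)+s\cdot\dot\chi,\qquad d=\mathbb De(\dot u):e(\dot u)+\alpha|\dot\chi|^2+\zeta(\dot\chi)+\mathsf M\nabla\mu\cdot\nabla\mu .$$
The boundary conditions are $S\nu=f_s$, $\partial_\nu\chi=0$, $\mathsf M\nabla\mu\cdot\nu=h$ and $J\cdot\nu=q_s$. Initially $(u,\dot u,\chi,c,w)=(u_0,v_0,\chi_0,c_0,w_0)$.

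We always assume the following.

- **(H1)** $\varrho,\alpha,\lambda>0$. The tensors $\mathbb C,\mathbb D$ are symmetric and positive definite, and $E:\mathbb R^N\to\mathbb R^{3\times3}_{\rm sym}$ is linear. The set $K\subset\mathbb R^N$ is compact and convex. The function $\zeta:\mathbb R^N\to[0,\infty)$ is convex and 1-homogeneous.
- **(H2)** $\varphi\in C^2(K\times[0,\infty))$, $\inf\varphi_{cc}>0$ and $\varphi\le C(1+c^3)$. The derivative $\varphi_{\chi c}$ is bounded and vanishes at $c=0$.
- **(H3)** $\mathsf M,\mathsf K,\mathsf L$ are continuous functions of $(e(u),\chi,c,w)$, and $\mathsf M,\mathsf K$ are bounded and uniformly positive definite. The functions $\sigma,s$ are continuous, and $\sigma,s,\mathsf L$ vanish at $w=0$.
- **(H4)** $u_0\in V$, $v_0\in L^2$, $\chi_0\in H^1(\Omega;K)$, $c_0\in L^3$, $w_0\in L^1$, $f\in L^2(I;L^{6/5})$, $f_s,h\in L^2(I;L^{4/3}(\Gamma))$ and $q,q_s\in L^1$. Moreover $c_0,w_0,h,q,q_s\ge0$.

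The sign, continuity and vanishing conditions, the upper bound on $\mathsf K$, and integrability of $h$ are partly tacit in [RT].

A **weak solution** has $\chi\in K$ and $c,w\ge0$, together with
$$u\in H^1(I;V),\qquad \chi\in L^\infty(I;V),\qquad \dot\chi,\Delta\chi\in L^2(Q),\qquad c,\mu\in L^2(I;V),\qquad \ddot u,\dot c\in L^2(I;V^*),$$
$$w\in L^\infty(I;L^1)\cap L^p(I;W^{1,p})\ \ (1\le p<5/4),\qquad \sigma,s,J,r\in L^1(Q).$$
It satisfies (1b) almost everywhere and the other equations weakly, with the stated initial and boundary conditions.

This is the class of [RT], with two qualifications. First, [RT] lists $\mu\in L^\infty(I;V)$, but its energy estimate gives only $L^2(I;V)$. Second, here $\xi+s\in L^2(Q)$, so $\xi\in L^2(Q)$ exactly when $s\in L^2(Q)$. The latter holds under the hypotheses of [RT].

The energy is
$$\mathcal E=\int_\Omega\Big(\frac\varrho2|\dot u|^2+\frac12\mathbb C(e(u)-E\chi):(e(u)-E\chi)+\varphi(\chi,c)+\frac\lambda2|\nabla\chi|^2+w\Big).$$
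Energy conservation means that, for almost every $t$,
$$\mathcal E(t)=\mathcal E(0)+\int_{Q_t}(f\cdot\dot u+q)+\int_{\Sigma_t}(f_s\cdot\dot u+h\mu+q_s).\tag{2}$$

### 1.2 Previous results

The main theorem of [RT] gives a weak solution satisfying (2) if
$$|\sigma|+|s|+|\mathsf L|\le C\sqrt{1+w}.$$
The sequel [RT2] adds damage and omits thermal expansion.

For related thermoviscoelastic systems with bounded thermal diffusivity, the best results known to me with the heat equation as an equality allow powers $w^a$ with $a<5/6$. See Roubíček [R], Ma and Guo [MG], and the earlier work [BlG]. Winkler [W] treats linear thermal stress, using generalized solutions for which the heat and energy balances are inequalities.

Frémond's model couples a phase field linearly to temperature and keeps the quadratic dissipation. It is globally solvable in one dimension [LS]. In three dimensions, [FPR, RR] require superlinearly growing conductivity. For constant conductivity and a regular potential, Lasarzik, Rocca and Schimperna [LRS] obtain local strong solutions. They also obtain global solutions with $\dot\chi\in L^1$ that satisfy entropy and energy inequalities, and they record global well-posedness as open.

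### 1.3 New results

**Condition (G).** There are nondecreasing functions $g_0,g:[0,\infty)\to[1,\infty)$ with $g(2y)\le Cg(y)$, a convex $b\in C^2(\mathbb R^N)$ with gradient $b'$, and a bounded Borel function $m(\chi,w)\ge1$, such that
$$|\sigma|+|s-m\,g(w)b'(\chi)|\le g_0(w),$$
$$|\mathsf L\Xi|^2\le C(1+w)\big(|\Xi|^2+g(w)|\Xi^\top b'(\chi)|^2\big)\qquad(\Xi\in\mathbb R^{N\times3}).$$

This form of $s$ arises from a free-energy term $\vartheta\,b(\chi)$, where $\vartheta$ is the temperature. In the example of [RT], $b$ is affine.

**Theorem 1 (existence).** Assume (G) and
$$\int_1^\infty\frac{g_0(y)^2}{y^{8/3}}\,dy<\infty,\qquad\int_1^\infty\frac{g(y)}{y^2}\,dy<\infty.\tag{3}$$
Assume also one of the following:

- (a) $f\in L^1(I;L^2)$, $f_s\in W^{1,1}(I;L^{4/3}(\Gamma))$ and $h\in L^\infty(I;L^2(\Gamma))$;
- (b) $g_0(y)\le C(1+y)^a$ for some $a<7/10$.

Then (1) has a weak solution satisfying (2), with $\sigma\in L^2(Q)$ and $s,\xi\in L^p(Q)$ for all $p<5/3$.

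The theorem of [RT] is case (b) with $a=1/2$ and $b=0$. In both cases $g$ may be any power below 1, or grow like $y/(\log y)^{1+\varepsilon}$. For $N=1$ and $b(\chi)=\pm\chi$, the coefficient $\mathsf L$ may then also grow almost linearly.

For sharpness, take $\Omega=(0,1)^3$, $K=[0,1]$, $\varrho=\alpha=\lambda=1$ and $\varphi=c^2/2$. Let $\mathbb C,\mathbb D,\mathsf M,\mathsf K$ be identities and let $E,\mathsf L,\zeta$ vanish. Let $\chi_0=1$, and let all other data except $w_0$ be zero.

**Theorem 2 (sharpness).** Let $\theta$ be continuous and nondecreasing with $\theta(0)=0$. In the setting just described, suppose that either

- (a) $\sigma=-\theta(w)\mathrm{Id}$, $s=0$ and $\int_1^\infty\theta(y)^2y^{-8/3}dy=\infty$; or
- (b) $\sigma=0$, $s=\theta(w)$ and $\int_1^\infty\theta(y)y^{-2}dy=\infty$.

Then for some $0\le w_0\in L^1(\Omega)$ there is no weak solution on $(0,T)$ for any $T>0$.

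To interpret these conditions, let $w=\int_0^\vartheta c_v$ and let the couplings be linear in $\vartheta$.

- The hypothesis of [RT] corresponds to a heat capacity $c_v\gtrsim\vartheta$.
- With thermal expansion, $c_v\asymp\vartheta^{1/5}(\log\vartheta)^a$ satisfies (3) exactly when $a>3/5$.
- Without thermal expansion, $c_v\asymp(\log\vartheta)^a$ satisfies (3) exactly when $a>1$.

Better data allow constant heat capacity in the last situation.

**Theorem 3 (linear phase coupling).** Let $\Omega$ be smooth, $K=[0,1]$ and $\varphi_{cc}$ bounded. Let $f,f_s,h,q,q_s$ vanish. Let the initial data be in $C^2(\overline\Omega)$, with $\partial_\nu\chi_0=\partial_\nu w_0=0$. There is $\Lambda_0>0$, independent of $T$ and of the initial data, such that the following hold for $0<|\Lambda|\le\Lambda_0$.

(i) If $|\sigma|+|\mathsf L|+|s+\Lambda w|\le C\sqrt{1+w}$, then (1) has a weak solution satisfying (2).

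(ii) For $\pi\in C^1([0,1])$, Frémond's system
$$\dot w+\Lambda w\dot\chi-\Delta w=\dot\chi^2,\qquad \dot\chi-\Delta\chi+N_{[0,1]}(\chi)+\pi(\chi)\ni\Lambda w$$
has a strong solution with $\chi\in W^{2,1}_6(Q)$ and $0\le w\in W^{2,1}_3(Q)\subset L^\infty(Q)$.

We make no claim about uniqueness, large $|\Lambda|$, or linear thermal stress with smooth data. Theorem 2 does not exclude generalized solutions such as those of [W, LRS].

The main new tool is Lemma 9, which bounds the phase dissipation without bounding $s$ in $L^2$. Its exponential weight is a classical device for bounded subsolutions; related weights appear in chemotaxis [T]. We also use the truncation method of Boccardo and Gallouët [BoG]. As in [RT], strong convergence of the dissipation comes from energy identities.

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. The individual equations

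For given $\chi,\sigma\in L^2(Q)$, equation (1a) is linear. By Galerkin's method and Korn's inequality it has a unique solution $u\in H^1(I;V)\cap H^2(I;V^*)$, which depends Lipschitz continuously on $(\chi,\sigma)$.

Put
$$P=\alpha\dot\chi-\lambda\Delta\chi .$$
For $\dot\chi,\Delta\chi\in L^2(Q)$ we have the standard identity
$$-2\int_{Q_t}\Delta\chi\cdot\dot\chi=\|\nabla\chi(t)\|_2^2-\|\nabla\chi_0\|_2^2.\tag{4}$$
Expanding $|P|^2$ gives
$$\|\nabla\chi(t)\|_2^2+\int_{Q_t}\big(|\dot\chi|^2+|\Delta\chi|^2\big)\le C+C\int_{Q_t}|P|^2.\tag{5}$$

**Lemma 4.** Let $\chi\in K$, $\dot\chi,\Delta\chi\in L^2(Q)$ and $\xi\in N_K(\chi)$. Then $\xi\cdot\dot\chi=0$ and $\xi\cdot P\ge0$ almost everywhere. In particular $|P|\le|P+\xi|$.

*Proof.* We have $\xi(x,t)\cdot(\chi(x',t')-\chi(x,t))\le0$. Forward and backward difference quotients in time give $\xi\cdot\dot\chi=0$. Since $\chi\in L^2(I;H^2_{\rm loc})$, symmetric second difference quotients in space converge almost everywhere along a subsequence. They give $\xi\cdot\Delta\chi\le0$. ∎

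**Lemma 5.** Consider the problem
$$P+\eta+\xi=Y,\qquad\eta\in\partial\zeta(\dot\chi),\qquad\xi\in N_K(\chi),\qquad\chi(0)=\chi_0.$$

(i) For $Y\in L^2(Q)$ it has a solution with $\dot\chi,\Delta\chi\in L^2(Q)$, and $|P|\le|Y|+C$.

(ii) Let $\chi_j$ solve it with data $Y_j\to Y$ in $L^p(Q)$, where $1<p\le2$. Suppose $|P_j|^2$ is uniformly integrable. Then a subsequence converges strongly in $H^1(Q)$ to a solution with datum $Y$, and $Y_j\cdot\dot\chi_j\to Y\cdot\dot\chi$ in $L^1(Q)$.

*Proof.* (i) The resolvents of $-\Delta$ preserve $K$-valued functions. Hence $-\lambda\Delta+N_K$ is maximal monotone [B, Prop. 2.17]. It is therefore the subdifferential of the constrained Dirichlet energy $\mathcal D$, whose sublevel sets are compact in $L^2$.

The theorem of Colli and Visintin [CV] solves $\mathcal A\dot\chi+\partial\mathcal D(\chi)\ni Y$ in $H^1(I;L^2)$ for such $\mathcal D$. It requires $\mathcal A$ to be maximal monotone, linearly bounded and quadratically coercive. Take $\mathcal A=\alpha\,\mathrm{Id}+\partial\zeta$. Since $\partial\zeta$ is bounded, Lemma 4 gives the bound on $P$.

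(ii) By (5), along a subsequence $\chi_j\to\chi$ in every $L^a(Q)$ with $a<\infty$, while $\dot\chi_j$ and $\Delta\chi_j$ converge weakly in $L^2$. The inequality $\|\nabla y\|_2^2\le\|y\|_2\|\Delta y\|_2$ gives $\nabla\chi_j\to\nabla\chi$ in $L^2$. Also $\eta_j\overset*\rightharpoonup\eta\in\partial\zeta(0)$ and $\xi_j\rightharpoonup\xi$ in $L^p$. Thus $\xi\in N_K(\chi)$ and $P+\eta+\xi=Y$.

By Lemma 4, $Y_j\cdot\dot\chi_j=(P_j+\eta_j)\cdot\dot\chi_j$, which is uniformly integrable. The same identity holds in the limit. Outside a set of arbitrarily small measure, $Y$ is bounded and a subsequence of $Y_j$ converges uniformly. Hence $\int_QY_j\cdot\dot\chi_j\to\int_QY\cdot\dot\chi$.

Now (4) and weak lower semicontinuity give
$$\limsup_j\int_Q\big(\alpha|\dot\chi_j|^2+\zeta(\dot\chi_j)\big)\le\int_Q\big(\alpha|\dot\chi|^2+\eta\cdot\dot\chi\big).$$
Since $\eta\cdot\dot\chi\le\zeta(\dot\chi)$, it follows that $\dot\chi_j\to\dot\chi$ in $L^2$ and $\eta\cdot\dot\chi=\zeta(\dot\chi)$. The latter means $\eta\in\partial\zeta(\dot\chi)$. Vitali's theorem gives the last assertion. ∎

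By (H2), $\mu_*=\varphi_c(\chi,0)$ is constant. Extend $\varphi$ to $c<0$ by $\varphi(\chi,0)+\mu_*c+c^2/2$. After adding a constant to $\varphi$,
$$\varphi\ge\kappa(1+c^2),\qquad|\varphi_\chi|\le C(1+|c|),\qquad|\varphi_c|\le C(1+c^2).$$
The last bound follows from convexity and cubic growth. The inverse $\mathfrak c(\chi,\cdot)$ of $\varphi_c(\chi,\cdot)$ is Lipschitz in $(\chi,\mu)$. With $\Phi(t)=\int_\Omega\varphi(\chi(t),c(t))$, we obtain
$$\|\mu\|_V\le C(\|\nabla\mu\|_2+\Phi),\qquad|\nabla c|\le C(|\nabla\mu|+|\nabla\chi|).\tag{6}$$

**Lemma 6.** Let $\chi\in H^1(I;L^2)\cap L^\infty(I;V)$ be $K$-valued. Let $\mathsf M(x,t)$ be measurable, bounded and uniformly positive definite. Suppose $c_0\ge0$ and $\Phi(0)<\infty$.

(i) Equation (1c) has a solution $c\ge0$ with $c,\mu\in L^2(I;V)$ and $\dot c\in L^2(I;V^*)$.

(ii) Every such solution satisfies, for all $t$,
$$\Phi(t)+\int_{Q_t}\mathsf M\nabla\mu\cdot\nabla\mu=\Phi(0)+\int_{Q_t}\varphi_\chi\cdot\dot\chi+\int_{\Sigma_t}h\mu.\tag{7}$$
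The norms in (i) are bounded in terms of $\|\chi\|_{H^1(Q)}$ and the data.

(iii) Fix the initial and boundary data. Suppose $\chi_j\to\chi$ in $H^1(Q)$ and $\mathsf M_j\to\mathsf M$ almost everywhere, with uniform bounds. Then a subsequence of corresponding solutions converges to a solution, with $c_j\to c$ and $\nabla\mu_j\to\nabla\mu$ in $L^2(Q)$.

*Proof.* We adapt the method of Alt and Luckhaus [AL].

(i) For a time step $\tau$, put $\chi^i=\chi(i\tau)$ and let $\mathsf M^i,h^i$ be time averages. Find $\mu^i\in V$, with $c^i=\mathfrak c(\chi^i,\mu^i)$, such that
$$\int_\Omega\big((c^i-c^{i-1})v+\tau\mathsf M^i\nabla\mu^i\cdot\nabla v\big)=\tau\int_\Gamma h^iv\qquad(v\in V).$$
The operator is continuous and monotone. It is coercive because $\mathfrak c(\chi,\mu)\mu\ge\kappa|\mu|^{3/2}-C$. So a solution exists. Testing with the negative part of $c^i$ gives $c^i\ge0$, since $\nabla\mu^i=\nabla c^i$ where $c^i<0$.

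Testing with $\mu^i$ and using convexity gives
$$\Phi^i-\Phi^{i-1}+\kappa\tau\|\nabla\mu^i\|_2^2\le C(\Phi^{i-1})^{1/2}\|\chi^i-\chi^{i-1}\|_2+\tau\int_\Gamma h^i\mu^i .$$
By (6) and the discrete Gronwall lemma, the interpolants are bounded in the spaces of (i). The Aubin–Lions lemma gives strong $L^2$ convergence of the concentrations. This identifies $\mu=\varphi_c(\chi,c)$ in the limit.

(ii) We have $c\in C([0,T];L^2)\cap L^{10/3}(Q)$, so $\Phi\in L^1(I)$. For almost every $t$ and every $t'$, convexity gives
$$\Phi(t)-\Phi(t')\le\langle c(t)-c(t'),\mu(t)\rangle+\int_\Omega\big(\varphi(\chi(t),c(t'))-\varphi(\chi(t'),c(t'))\big).$$
Take $t'=t\pm\varepsilon$, divide by $\varepsilon$ and let $\varepsilon\to0$. This shows that $\Phi$ agrees almost everywhere with an absolutely continuous function $\tilde\Phi$ whose derivative is $\langle\dot c,\mu\rangle+\int_\Omega\varphi_\chi\cdot\dot\chi$.

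Fix any $t'$. Fatou's lemma gives $\Phi(t')\le\tilde\Phi(t')$. The duality term above is at most $C|t-t'|^{1/2}\|\mu(t)\|_V$. Its essential lower limit as $t\to t'$ is zero, because $\mu\in L^2(I;V)$. Hence $\tilde\Phi(t')\le\Phi(t')$, and (7) follows. The bounds follow from (6), (7) and Gronwall's lemma.

(iii) The bounds and the Aubin–Lions lemma give a limit solution. By convexity, $\Phi(T)\le\liminf\Phi_j(T)$. Comparing (7) for the sequence and for the limit yields
$$\limsup_j\int_Q\mathsf M_j\nabla\mu_j\cdot\nabla\mu_j\le\int_Q\mathsf M\nabla\mu\cdot\nabla\mu .$$
Therefore $\int_Q\mathsf M_j\nabla(\mu_j-\mu)\cdot\nabla(\mu_j-\mu)\to0$. ∎

Every weak solution with $\sigma\in L^2(Q)$ satisfies (2). Indeed, test (1a) by $\dot u$, multiply (1b) by $\dot\chi$, and test (1d) by functions of time alone. Then add, using Lemma 4, (4) and (7).

## 3. Truncated problems

For $n\in\mathbb N$, define $\sigma_n,s_n,\mathsf L_n$ by replacing the argument $w$ with $\min(w^+,n)$. Evaluate $\mathsf M,\mathsf K$ at $w^+$. Replace $d,q,q_s,w_0$ by their minima with $n$. Under (G), the functions $\sigma_n,s_n,\mathsf L_n$ are bounded.

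**Proposition 7.** The truncated problem has a weak solution with $w\in L^2(I;V)\cap H^1(I;V^*)$. It satisfies (2) with "$\le$".

*Proof.* Evaluate $\sigma_n,s_n,F_0,\mathsf M,\mathsf K,\mathsf L_n$ at the delayed time $\max(t-\tau,0)$. On successive intervals of length $\tau$, solve (1b), (1a), (1c) and (1d), in that order. Section 2 covers the first three, and the last is linear with source in $L^2$.

The following bounds are uniform in $\tau$. Since $\chi$ and $\sigma_n$ are bounded, $u$ is bounded in $H^1(I;V)$. Lemma 5(i) and (5) give $\int_{Q_t}|\dot\chi|^2\le C+C\int_0^t\Phi$. Then (6), (7) and Gronwall's lemma bound $\chi,c,\mu$ in the spaces of Section 2. The heat source is bounded in $L^2(Q)$, so $w$ is bounded in $L^2(I;V)\cap H^1(I;V^*)$.

Along a sequence $\tau\to0$, the functions $\chi,c,w$ and their delays converge in $L^2(Q)$ and almost everywhere. Consequently $u$ converges in $H^1(I;V)$. The data $Y$ of the phase equation then converge in $L^2$, so $|P|^2$ is uniformly integrable.

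Lemmas 5(ii) and 6(iii), in that order, give strong convergence of $\dot\chi,\nabla\chi,\nabla\mu$. Hence $r$ converges in $L^1$, and the limit solves the truncated problem.

Testing (1d) with the negative part of $w$ gives $w\ge0$, because $\sigma_n,s_n,\mathsf L_n$ vanish for $w\le0$. The energy inequality follows from $\min(d,n)\le d$. ∎

## 4. Basic estimates and compactness

In this section we assume (G), the first condition in (3), and $g(y)\le C(1+y)$. We consider the solutions of Proposition 7, usually omit the index $n$, and keep all constants independent of $n$.

Put $\beta=b(\chi)$ and $g_n(y)=g(\min(y,n))$. Equation (1b) reads
$$P+\xi+m_ng_n(w)b'(\chi)=F,\qquad|F|\le C\big(c+|e(u)|+g_0(w)\big),\tag{8}$$
where $1\le m_n\le C$. Define
$$A=1+\sup_t\mathcal E(t),\qquad Z=\int_Qg_0(w)^2,\qquad R=A+Z+\int_Q\big(|P|^2+g_n(w)|\nabla\beta|^2\big).$$
These are finite, since (3) implies $g_0(y)\le C(1+y)^{5/6}$. Also $\int_Q|F|^2\le C(A+Z)$.

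We claim that
$$\int_Q\Big(|e(\dot u)|^2+|\dot\chi|^2+|\Delta\chi|^2+|\nabla\mu|^2+|r|+\frac{|\mathsf L_n\nabla\chi|^2}{1+w}\Big)\le CR.\tag{9}$$
For the first term, test (1a) by $\dot u$ and use Korn's inequality. The next three are bounded by (5)–(7), and the last by (G). For $r$, Lemma 4 gives
$$s_n\cdot\dot\chi=-(P+\eta+F_0)\cdot\dot\chi,$$
so no bound on $s_n$ is needed.

For a Borel function $\gamma\ge0$, put $[\gamma]=\int_0^\infty\gamma+\sup_y(1+y)\gamma(y)$. Test (1d) by $\int_0^w\gamma$ and use (9) and Young's inequality. This gives
$$\int_Q\gamma(w)\big(|\nabla w|^2+|J|^2\big)\le C[\gamma]R.\tag{10}$$

Take $\gamma=k^{-1}\mathbf 1_{[0,k]}$ with $k\ge1$. Then $y=\min(w,k)$ satisfies $\int_I\|y\|_V^2\le CkR$. Since $\int_\Omega y^{8/3}\le C\|y\|_1^{2/3}\|y\|_V^2$, we obtain
$$|\{w\ge k\}|\le CA^{2/3}R\,k^{-5/3}.\tag{11}$$
Summing over the levels $2^jk$ and using the monotonicity of $g_0$ gives
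$$\int_{\{w>k\}}g_0(w)^2\le CA^{2/3}R\int_k^\infty g_0(y)^2y^{-8/3}\,dy.\tag{12}$$

**Proposition 8.** Suppose $\sup_nR_n<\infty$. Then $|F_n|^2$ is uniformly integrable along a subsequence. If $|P_n|^2$ is also uniformly integrable along it, then (1) has a weak solution with the properties in Theorem 1.

*Proof.* By (11), $w_n$ is bounded in $L^p(Q)$ for $p<5/3$. Apply (10) with $\gamma=(1+y)^{-1-\varepsilon}$ and use Hölder's inequality. This bounds $\nabla w_n$ and $J_n$ in $L^p(Q)$ whenever $(1+\varepsilon)p/(2-p)<5/3$, hence for all $p<5/4$.

Thus $\dot w_n$ is bounded in $L^1(I;(H^3)^*)$. By the Aubin–Lions–Simon lemma, a subsequence of $w_n$ converges almost everywhere. By (9) and Lemma 6(ii), we may also assume that $\chi_n,c_n$ converge in $L^2$ and almost everywhere.

By (12), $g_0(w_n)^2$ is uniformly integrable. Hence $\sigma_n\to\sigma(\chi,w)$ in $L^2$, $u_n\to u$ in $H^1(I;V)$, and $F_{0,n}\to F_0$ in $L^2$. The first assertion now follows from (8).

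Since $|s_n|\le C(1+w_n)$, we have $s_n\to s(\chi,w)$ in $L^p$ for $p<5/3$. If $|P_n|^2$ is uniformly integrable, Lemmas 5(ii) and 6(iii) give (1b) and (1c) in the limit. They also give $r_n\to r$ in $L^1$.

Finally, $\mathsf K_n\nabla w_n\rightharpoonup\mathsf K\nabla w$. The term $\mathsf L_n\nabla\chi_n$ converges almost everywhere along a subsequence and is bounded in $L^p$ for $p<5/4$, so it converges in $L^1$. Thus (1d) holds. Identity (2) follows from the end of Section 2. ∎

## 5. The dissipation estimate and proof of Theorem 1

**Lemma 9.** Let $0\le G\in C^2([0,\infty))$ be bounded with bounded derivatives. Let $\gamma$ be a bounded Borel function with $|G''|\le\gamma$ and $(G')^2\le G\gamma$. Put $B=e^\beta$. With $G,G',\gamma$ evaluated at $w$, the truncated solutions satisfy
$$
\begin{aligned}
\int_{Q_t}GB\Big(\frac\lambda2|\nabla\beta|^2-b'(\chi)\cdot P\Big)\le C_0\Big[&\int_\Omega G(w(0))+\int_{\Sigma_t}|G'|q_s\\
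&+\int_{Q_t}\Big(|G'|(|r|+q)+\gamma\big(|\nabla w|^2+|J|^2\big)\Big)\Big].
\end{aligned}
$$
The constant $C_0$ depends only on $\alpha,\lambda,b,K$.

*Proof.* The function $GBb'(\chi)$ belongs to $L^2(I;V)$. Integrate the Laplacian by parts and drop the nonnegative term containing the Hessian of $b$:
$$\int_{Q_t}GBb'(\chi)\cdot P\ge\int_{Q_t}\big(\alpha G\dot B+\lambda GB|\nabla\beta|^2+\lambda G'B\nabla w\cdot\nabla\beta\big).$$
Next, test the heat equation by $G'(w)B\in L^2(I;V)$. With the truncated sources, this gives
$$\int_{Q_t}G\dot B=\Big[\int_\Omega GB\Big]_0^t-\int_{Q_t}G'B(r+q)-\int_{\Sigma_t}G'Bq_s+\int_{Q_t}BJ\cdot(G''\nabla w+G'\nabla\beta).$$
The product rule used here follows by approximating $w$ in $L^2(I;V)\cap H^1(I;V^*)$ by functions smooth in time, since $B\in H^1(Q)\cap L^\infty(Q)$.

The term $\int_\Omega(GB)(t)$ is nonnegative. Young's inequality gives
$$|G'|\big(\lambda|\nabla w|+\alpha|J|\big)|\nabla\beta|\le\frac\lambda2G|\nabla\beta|^2+C_0\gamma\big(|\nabla w|^2+|J|^2\big).$$
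Combine the three displays and use that $B$ is bounded, because $K$ is compact. ∎

**Proof of Theorem 1.**

*Step 1: large enthalpy.* For $k\ge1$, put $\varepsilon_k=\int_k^\infty g(y)y^{-2}dy$. Then $\varepsilon_k\to0$. By monotonicity, $g(y)\le\varepsilon_ky$ for $y\ge k$, so Section 4 applies.

Choose $0\le\rho\in C_c^\infty(1,2)$ with integral 1, and set $\bar g(y)=\int g_n(yz)\rho(z)\,dz$. The doubling condition gives, uniformly in $n$,
$$g_n\le\bar g\le Cg_n,\qquad y|\bar g'|+y^2|\bar g''|\le Cg_n .$$
Let $0\le\omega\le1$ be smooth, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Take $G(y)=\bar g(y)\omega(y/k)^2$. Lemma 9 applies with $\gamma=Cg(y)y^{-2}\mathbf 1_{\{y>k\}}$, and
$$[\gamma]+\sup|G'|\le C\varepsilon_k,\qquad G(y)\le C\varepsilon_ky .$$
By (9) and (10), the right side in Lemma 9 is at most $C\varepsilon_kR$.

Multiply (8) by $P$ and use $\xi\cdot P\ge0$. This gives the pointwise inequality
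$$-2m_ng_n(w)\,b'(\chi)\cdot P\ge|P|^2-|F|^2.$$
The ratio $GB/(m_ng_n)$ is bounded, vanishes for $w\le k$, and is at least $\kappa$ for $w\ge2k$. Therefore
$$\int_{\{w\ge2k\}}\big(|P|^2+g_n(w)|\nabla\beta|^2\big)\le C\varepsilon_kR+C\int_{\{w>k\}}|F|^2,\tag{13}$$
with $C$ independent of $k$ and $n$.

*Step 2: absorption.* On $\{w<2k\}$, Lemma 4 gives
$$|P|\le|F|+Cg(2k).\tag{14}$$
On the same set, $g_n(w)|\nabla\beta|^2\le Cg(2k)|\nabla\chi|^2$. Hence $R\le C\varepsilon_kR+C_kA+CZ$.

Fix $k$ large enough to absorb the first term. By (12), for every $l\ge1$,
$$R\le CA+C\int_{\{w\le l\}}g_0(w)^2+CA^{2/3}R\int_l^\infty g_0(y)^2y^{-8/3}\,dy.\tag{15}$$

*Step 3, case (a).* Let $A(t)=1+\sup_{[0,t]}\mathcal E$. By (H2),
$$\mathsf M\nabla\mu\cdot\nabla c\ge\kappa|\nabla c|^2-C|\nabla\chi|^2.$$
Testing (1c) by $c$ therefore gives $\int_0^t\|c\|_V^2\le C+C\int_0^tA$.

The bound $|\mu|\le C(1+c^2)$ and the trace embedding $V\to L^4(\Gamma)$ give $\int_\Gamma h\mu\le C(1+\|c\|_V^2)$. After integrating the $f_s$ term by parts in time, the work of $f$ and $f_s$ is at most $CA(t)^{1/2}$. The energy inequality thus yields
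$$A(t)\le C+CA(t)^{1/2}+C\int_0^tA.$$
So $A\le C$. Choosing $l$ large in (15) gives $R\le C$.

*Step 3, case (b).* We may take $g_0=C(1+y)^a$ with $1/2\le a<7/10$. The energy inequality, Korn's inequality, (6), (9) and Gronwall's lemma give $A\le CR^{1/2}$.

In (15), choose $l=C_1A^{2/(5-6a)}$ with $C_1$ large enough to absorb the last term. Since $\int_{\{w\le l\}}g_0(w)^2\le Cl^{2a-1}A$, we get
$$R\le CA^{1+(4a-2)/(5-6a)}.$$
The exponent is less than 2, so again $R\le C$.

*Step 4: conclusion.* By Proposition 8, $|F_n|^2$ is uniformly integrable along a subsequence. By (11), the right side of (13) then tends to zero as $k\to\infty$, uniformly in $n$. Together with (14), this shows that $|P_n|^2$ is uniformly integrable. Proposition 8 completes the proof. ∎

## 6. Proof of Theorem 3

Put $\ell=|\Lambda|\le1$ and $b(\chi)=-\chi\operatorname{sign}\Lambda$. Section 4 applies with $g=1+\ell y$, $g_0=C\sqrt{1+y}$ and $m=1$. For the truncated solutions, set
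$$W=1+\min(w,n),\qquad U=\{0<\chi<1\},\qquad H=\ell W\mathbf 1_U .$$
Outside $U$ we have $\dot\chi=\Delta\chi=0$ almost everywhere. On $U$ we have $\xi=0$. After changing $F$ by a bounded term, (8) becomes
$$-b'P=H-b'F\mathbf 1_U,\qquad|F|\le C\big(\sqrt W+c+|e(u)|\big).\tag{16}$$
Below, $C_0$ and $\kappa_0$ are independent of $n,T,\ell$ and the initial data. The constant $C$ is only required to be independent of $n$ and of $t\le T$.

*Step 1: higher integrability for (1a) and (1c).* Let $\mathbb X_p=L^p(\mathbb R_+;(W^{1,p'})^*)$. Let $\mathbb Y_p$ consist of the $y\in L^p(\mathbb R_+;W^{1,p})$ with $\dot y\in\mathbb X_p$ and $y(0)=0$. On a smooth domain, $\partial_t-\Delta+1:\mathbb Y_p\to\mathbb X_p$ is an isomorphism for $1<p<\infty$. Thus both families are complex interpolation scales.

Replace $-\Delta+1$ by a divergence-form operator with bounded measurable coefficients that is uniformly coercive on $V$. The resulting map is bounded for all $p$ and invertible for $p=2$. By Šneĭberg's theorem [S], it is invertible for $p$ near 2. The range of $p$ and the bounds depend only on $\Omega$ and the boundedness and coercivity constants.

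Fix such a $p=2+2\delta\in(2,4)$ for the viscous operator in (1a) and for the equation
$$\dot c-\operatorname{div}(\varphi_{cc}\mathsf M\nabla c)=\operatorname{div}(\varphi_{\chi c}\mathsf M\nabla\chi).$$
Define
$$\mathcal N(t)=1+\int_{Q_t}\big(W^{1+\delta}+|\nabla\chi|^p\big),\qquad\mathcal X(t)=\int_{Q_t}H^{2+\delta}.$$
Apply the linear estimates to $e^{-t}(\dot u-v_0)$ and $e^{-t}(c-c_0)$. The term $\mathbb Ce(u)$ is handled by Gronwall's lemma, since $u=u_0+\int_0^t\dot u$. We obtain
$$\int_{Q_t}\big(|e(\dot u)|^p+|\nabla\mu|^p+|F|^p\big)\le C\mathcal N.\tag{17}$$

*Step 2: the heat source.* By (16) and maximal regularity for the Neumann heat equation,
$$\int_{Q_t}\big(|\dot\chi|^{2+\delta}+|\Delta\chi|^{2+\delta}\big)\le C_0\mathcal X+C\mathcal N.\tag{18}$$
Also
$$|r|\le C\big(W+|e(\dot u)|^2+|\nabla\mu|^2\big)+C_0(\dot\chi^2+H^2)\mathbf 1_U .$$
On $U$ we have $W^\delta=\ell^{-\delta}H^\delta$. Young's inequality, (17) and (18) therefore give
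$$\int_{Q_t}W^\delta|r|\le C_0\ell^{-\delta}\mathcal X+C\mathcal N.\tag{19}$$
Test (1d) by $W^\delta$ and use $|\mathsf L_n|^2\le CW$. This gives
$$\int_\Omega W(t)^{1+\delta}+\int_{Q_t\cap\{w<n\}}W^{\delta-1}\big(|\nabla w|^2+|J|^2\big)\le C_0\ell^{-\delta}\mathcal X+C\mathcal N.\tag{20}$$

*Step 3: closing the estimate.* Put $\Theta(y)=1+\int_0^y(1-z/n)_+^2\,dz$, so that $W/3\le\Theta(w)\le W$. Apply Lemma 9 with $G=(\ell\Theta)^{1+\delta}$. Then $|G'|\le C_0\ell^{1+\delta}W^\delta$, and we may take
$$\gamma(w)=C_0\ell^{1+\delta}W^{\delta-1}\mathbf 1_{\{w<n\}}.$$
By (16), $-GBb'P\ge\kappa_0H^{2+\delta}-C_0|F|^{2+\delta}$. Using (17), (19) and (20), we conclude that
$$\mathcal X+\int_{Q_t}G|\nabla\chi|^2\le C_0\ell\,\mathcal X+C\mathcal N.\tag{21}$$

Choose $\Lambda_0$ with $C_0\Lambda_0\le1/2$. Then (18), (20) and (21) yield
$$\int_\Omega W(t)^{1+\delta}+\int_{Q_t}|\Delta\chi|^2\le C\mathcal N(t).$$
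Since $\chi$ is bounded, the Gagliardo–Nirenberg inequality gives $\|\nabla\chi\|_4^4\le C(1+\|\Delta\chi\|_2^2)$. As $p<4$, the term $|\nabla\chi|^p$ in $\mathcal N$ can be absorbed on the left. Gronwall's lemma gives $\mathcal N(T)\le C$.

The energy inequality gives $A\le C$. Hence $R\le C$, and $P_n$ is bounded in $L^{2+\delta}(Q)$. Proposition 8 proves (i).

*Step 4: proof of (ii).* Frémond's system is the case $s=-\Lambda w$, $\varphi=\int_0^\chi\pi+c^2/2$, $\alpha=\lambda=1$ and $\mathsf K=\mathsf M=\mathrm{Id}$, with $E,\sigma,\mathsf L,\zeta,u,c$ all zero. Here $F$ is bounded. So Step 1 is unnecessary, and $|\nabla\chi|^p$ can be omitted from $\mathcal N$.

Steps 2 and 3 then work with $\delta=4$, after decreasing $\Lambda_0$. They bound $H_n,\dot\chi_n,\Delta\chi_n$ in $L^6(Q)$. Since $|r_n|\le\dot\chi_n^2+H_n|\dot\chi_n|$, the source $r_n$ is bounded in $L^3(Q)$. Maximal regularity bounds $w_n$ in $W^{2,1}_3(Q)$, and these bounds pass to the limit. ∎

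## 7. Proof of Theorem 2

Define

- in case (a): $\tilde\theta(y)=\min(\theta(y),y^{5/6})$ and $\Psi(t,y)=\tilde\theta(y)^2$;
- in case (b): $\tilde\theta(y)=\min(\theta(y),y)$ and $\Psi(t,y)=\min(\tilde\theta(y),1/t)^2$.

The relevant integral still diverges for $\tilde\theta$. Indeed, either $\tilde\theta=\theta$ eventually, or $\theta$ exceeds the power along a sequence $y_j\to\infty$. In the latter case each interval $[y_j,2y_j]$ contributes at least a fixed amount.

### Step 1: a necessary condition

We show that a weak solution on $(0,T)$ can exist only if
$$\int_Q\Psi\big(t,\tfrac13e^{t\Delta}w_0\big)<\infty.\tag{22}$$
In both cases $c=0$. In case (a), $\chi=1$ by Lemma 4. In case (b), $u=0$.

**First, $\Psi(t,w)\in L^1(Q)$.**

In case (a), equation (1a) gives $|\int_\Omega\theta(w)\operatorname{div}v|\le k(t)\|v\|_V$ for smooth $v$, with $k\in L^2(I)$. Let $v$ be the gradient of the Newtonian potential of an arbitrary function in $C_c^\infty(\Omega)$. By duality, $\theta(w)\in L^2(Q)$.

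In case (b), $\xi\ge0$ where $\chi>0$, so $\theta(w)\le|P|$ there. Where $\chi=0$ we have $1/t=(1-\chi)/t$. The function $(1-\chi)/t$ is in $L^2(Q)$ by Hardy's inequality.

**Second, $w$ is close to $e^{t\Delta}w_0$.** The local energy balance is
$$\partial_t(w+z)-\Delta w=\operatorname{div}j-r_0,\qquad z(0)=0,$$
with zero total boundary flux. The terms are

- in case (a): $z=\frac12|\dot u|^2$, $j=S\dot u$ and $r_0=e(u):e(\dot u)$;
- in case (b): $z=\frac12|\nabla\chi|^2$, $j=\dot\chi\nabla\chi$ and $r_0=0$.

In (a) this follows by testing (1a) with $\psi\dot u$ for smooth $\psi(x)$ and adding (1d). In (b) it follows from $r=\dot\chi\Delta\chi$ and the weighted form of (4).

Put $\mathcal Gy(t)=\int_0^te^{(t-t')\Delta}y(t')\,dt'$. Testing with the cosine eigenfunctions of the cube gives
$$w-e^{t\Delta}w_0=-z-\mathcal G\Delta z+\mathcal G\operatorname{div}j-\mathcal Gr_0.\tag{23}$$
By reflection, the usual heat estimates on a torus apply. In particular, $\mathcal G\Delta$ is bounded on $L^p(Q)$ for $1<p<\infty$.

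*Case (a).* We have $\dot u\in L^{10/3}(Q)$ and $S\in L^2(Q)$. Thus $z\in L^{5/3}(Q)$, $j\in L^{5/4}(Q)$ and $r_0\in L^2(I;L^1)$. Moreover,
$$\|e^{t\Delta}\operatorname{div}y\|_{5/3}\le Ct^{-4/5}\|y\|_{5/4},\qquad\|e^{t\Delta}y\|_{5/3}\le Ct^{-3/5}\|y\|_1 .$$
By the Hardy–Littlewood–Sobolev and Young inequalities in time, the right side of (23) lies in $L^{5/3}(Q)$. Since $\Psi$ is nondecreasing in $y$ and $\Psi\le y^{5/3}$, (22) follows.

*Case (b).* The Gagliardo–Nirenberg inequality gives $\nabla\chi\in L^4(Q)$. Thus $y_1=z+\mathcal G\Delta z\in L^2(Q)$ and $j\in L^{4/3}(Q)$. For $y_2=\mathcal G\operatorname{div}j$,
$$t^{-1/2}\|y_2(t)\|_{4/3}\le C\int_0^1(1-\rho)^{-1/2}\|j(\rho t)\|_{4/3}\,d\rho .$$
Since $\int_0^1(1-\rho)^{-1/2}\rho^{-3/4}d\rho<\infty$, Minkowski's inequality gives $t^{-1/2}y_2\in L^{4/3}(Q)$. Now (22) follows from
$$\Psi\big(t,\tfrac13e^{t\Delta}w_0\big)\le\Psi(t,w)+|y_1|^2+t^{-2/3}|y_2|^{4/3}.$$

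### Step 2: data that violate the condition

It suffices to find, for each $\varepsilon>0$, a function $y\ge0$ with
$$\|y\|_1\le\varepsilon,\qquad\int_{Q_\varepsilon}\Psi(t,e^{t\Delta}y)\ge1.\tag{24}$$
Indeed, let $w_0$ be three times the sum of these functions for $\varepsilon=2^{-k}$, $k\ge1$. The integral in (22) is then at least 1 for every $T>0$. Hence it is infinite for every $T>0$.

The Neumann heat kernel of the cube dominates the Gaussian. So for any dyadic cube $D\subset\Omega$ of side $2^{-i}$ and any $y\ge0$,
$$e^{t\Delta}y\ge\frac\kappa{|D|}\int_Dy\qquad\text{on }D\times(4^{-i},2\cdot4^{-i}).\tag{25}$$
We keep this $\kappa$ fixed.

*Case (a).* Let $y$ have mass $\varepsilon$ and be supported in a dyadic cube of side $2^{-M}$. Apply (25) to the ancestors of this cube. The integral in (24) is at least
$$\sum_{i_0\le i\le M}32^{-i}\,\tilde\theta(\kappa\varepsilon8^i)^2,$$
where $i_0$ depends only on $\varepsilon$. Since $32=8^{5/3}$, the divergence hypothesis shows that this tends to infinity with $M$.

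*Case (b).* We use a Cantor-type set. The function $\tilde\theta$ is unbounded. For $i\ge0$, let $a_i$ be the least integer $a\ge0$ with $\tilde\theta(2^a)\ge4^i$. The sequence $a_i$ is nondecreasing. Exchanging the order of summation gives
$$\sum_i4^i2^{-a_i}=\frac12\sum_a2^{-a}\sum_{i:\,4^i\le\tilde\theta(2^a)}4^i\ge\frac18\sum_{a\ge a_0}2^{-a}\tilde\theta(2^a)=\infty.\tag{26}$$
In particular $\liminf_i2^{a_i}8^{-i}=0$. Choose $i_0$ with $2\cdot4^{-i_0}\le\varepsilon$ and $m_0:=2^{a_{i_0}}8^{-i_0}\le\kappa\varepsilon$.

Define
$$\tilde a_{i_0}=a_{i_0},\qquad\tilde a_{i+1}=\min(a_{i+1},\tilde a_i+3).$$
The increments of $\tilde a_i$ lie in $\{0,1,2,3\}$. Call $i$ *good* if $\tilde a_i=a_i$. At any other index, $4^i2^{-\tilde a_i}$ is half the preceding term. Since $\tilde a_i\le a_i$, (26) implies
$$\sum_{i\text{ good}}4^i2^{-a_i}=\infty.\tag{27}$$

Let $D_{i_0}$ be one dyadic cube of side $2^{-i_0}$. Form $D_{i+1}$ by keeping $2^{3-(\tilde a_{i+1}-\tilde a_i)}$ of the eight children of each cube of $D_i$. Then $|D_i|=m_02^{-\tilde a_i}$. Set
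$$y=\kappa^{-1}2^{\tilde a_M}\mathbf 1_{D_M}.$$
Its mass is $m_0/\kappa\le\varepsilon$. For $i_0\le i\le M$, its mean over each cube of $D_i$ is $\kappa^{-1}2^{\tilde a_i}$.

If such an $i$ is good, (25) gives $\Psi(t,e^{t\Delta}y)\ge16^i/4$ on $D_i\times(4^{-i},2\cdot4^{-i})$. These sets are disjoint, so
$$\int_{Q_\varepsilon}\Psi(t,e^{t\Delta}y)\ge\frac{m_0}4\sum_{i\le M,\ i\text{ good}}4^i2^{-a_i}.$$
By (27), this exceeds 1 for large $M$. This proves (24) and the theorem. ∎
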